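\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\D}{\mathbf D}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\title[Genericity of nonconjugate endpoints]{An elementary proof of the genericity\\ of nonconjugate endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C22, 53C50, 58E10}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Biliotti, Javaloyes and Piccione that two given distinct points of a manifold are nonconjugate for a generic semi-Riemannian metric. The proof applies the classical Sard theorem to a single exponential map. It covers non compact manifolds, all Whitney type spaces of metrics, separable or not, and all regularities $2\le k\le\infty$ at once. A second finite dimensional argument yields the versions of the theorem for conformal classes, orthogonally split metrics and globally hyperbolic metrics.
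\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Morse theory for the geodesics between two points $p$ and $q$ requires that these points be conjugate along no geodesic. When the metric is fixed, Sard's theorem shows that this holds for almost every $q$, see \cite[\S18]{Mil}. When the points are fixed and the metric varies, the basic result is the main theorem of Biliotti, Javaloyes and Piccione \cite[Proposition~4.3]{BJP}: if $p\ne q$, nonconjugacy is a generic property of semi-Riemannian metrics on an arbitrary, possibly non compact, manifold. It is a fixed endpoint counterpart of the bumpy metric theorem, whose semi-Riemannian version is proved in \cite{BJP2}. Bettiol and Giamb\`o \cite{BG} extended it to more general boundary conditions, see also \cite{Bet}.

The genericity proofs in \cite{BJP,BG,Bet} follow White \cite{Whi}. They apply the Sard--Smale theorem to a Banach manifold of pairs (metric, geodesic). This calls for the Hilbert manifold of paths, the Fredholm property of the index form, and a transversality condition, which is verified by studying the self intersections of geodesics and constructing tensors with prescribed derivatives. The $C^\infty$ case needs a further argument.

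The purpose of this paper is to prove the theorem without any of these tools. Call a metric \emph{good} if $p$ and $q$ are conjugate along none of its geodesics. The proof consists of two observations:
\begin{itemize}
\item the good metrics form a $G_\delta$, because the other metrics form the projection of a locally closed set along the finite dimensional space $T_pM$;
\item the good metrics are dense, because a small diffeomorphism carries $q$ to a regular value of $\exp_p$.
\end{itemize}
Both have precedents. The idea behind the second appears in a remark in Bettiol's dissertation \cite{Bet}, which is the closest earlier work known to us. It is offered there as a shortcut to density only, and genericity is proved with the Sard--Smale theorem. The first is a compactness argument akin to the one used in \cite[Section~5]{BJP} to pass from $C^k$ to $C^\infty$. Our point is that the two observations prove the whole theorem. The closed graph theorem makes the perturbation small in every one of the spaces allowed in \cite{BJP}, however strong its norm. Separability, which the Sard--Smale theorem requires and which fails for tensors with bounded derivatives on a non compact manifold, plays no role.

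The paper is organized as follows. Section~\ref{sec:prel} contains two short lemmas and recalls standard facts about the exponential map. The main theorem is stated and proved in Section~\ref{sec:main}. Section~\ref{sec:restricted} is not needed for it. There we treat the conformal, split and globally hyperbolic classes of \cite{BJP}, which diffeomorphisms do not preserve. All three follow from one statement about perturbations by multiples of a fixed tensor. In Section~\ref{sec:remarks} we note some further classes, among them stationary metrics, to which the main proof applies.

\section{Notations and preliminaries}\label{sec:prel}

Throughout, $M$ is a smooth manifold\footnote{A manifold of class $C^{k+1}$, as allowed in \cite{BJP}, has a compatible smooth structure. Passing to it changes neither the $C^k$ tensors nor their convergence.} of dimension $n$, the points $p,q\in M$ are distinct, and $2\le k\le\infty$. \emph{Tensor} means symmetric $(0,2)$-tensor field of class $C^k$, and \emph{metric} means nondegenerate tensor, of any index. A subset of a metrizable space is \emph{generic} if it is a countable intersection of dense open sets; thus a dense $G_\delta$ is generic. We use Sard's theorem \cite{Sar} only in its easiest case: the critical values of a $C^1$ map between (second countable) manifolds of the same finite dimension have measure zero.

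\subsection{Functional analytical preliminaries}

A \emph{space of tensors} is a vector space $\mathcal E$ of tensors with a Fr\'echet topology, for instance a Banach space topology, such that convergence in $\mathcal E$ implies $C^k$-convergence on compact sets. It is of \emph{Whitney type} if it contains all compactly supported tensors. The Banach spaces of this kind are exactly the $C^k$-Whitney type Banach spaces of \cite[Subsection~4.1]{BJP}. The space $\mathcal E^\infty$ of \cite[Section~5]{BJP} is an example with $k=\infty$.

\begin{lem}\label{lem:graph}
Let $\mathcal E$ be of Whitney type and let $K\subset M$ be compact. If a sequence of tensors supported in $K$ tends to $0$ in the $C^k$-topology, then it tends to $0$ in $\mathcal E$.
\end{lem}
\begin{proof}
The tensors supported in $K$ form a Fr\'echet space in the $C^k$-topology. Its inclusion into $\mathcal E$ has closed graph, since convergence in either space implies pointwise convergence. By the closed graph theorem \cite[Theorem~2.15]{Rud}, the inclusion is continuous.
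\end{proof}

\begin{lem}\label{lem:proj}
Let $X$ be a metric space, $V$ a finite dimensional normed space and $\Pi:X\times V\to X$ the projection. Let $Z=C\cap O$, with $C$ closed and $O$ open in $X\times V$. Then $Z=\bigcup_{j\ge1}Z_j$, where $Z_j$ is closed, $|v|\le j$ on $Z_j$, and $\Pi(Z_j)$ is closed.
\end{lem}
\begin{proof}
Let $Z_j$ consist of the $(x,v)\in C$ with $|v|\le j$ whose distance from the complement of $O$ is at least $1/j$. Its projection is closed because the ball $\{|v|\le j\}$ is compact.
\end{proof}

\subsection{Geometric preliminaries}\label{sub:geom}

Geodesics are affinely parameterized, and $\D$ denotes covariant differentiation along them. A geodesic $\gamma:[0,1]\to M$ is \emph{degenerate} if some nonzero Jacobi field along it vanishes at both ends. A metric is \emph{good} if none of its geodesics from $p$ to $q$ is degenerate.\footnote{Equivalently, its action functional on $H^1$ paths from $p$ to $q$ is a Morse function. Indeed, in a parallel frame the index form is the sum of the invertible form $\int_0^1g(\D V,\D W)\,\dd t$ and a compact one. So it is invertible exactly when its kernel, the space of Jacobi fields vanishing at both ends, is zero.}

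Let $\mathcal A$ be a set of metrics in a space of tensors $\mathcal E$, with the induced topology. For $g\in\mathcal A$ and $v\in T_pM$, let $\gamma_{g,v}$ be the maximal $g$-geodesic with initial velocity $v$. Let $\mathcal D\subset\mathcal A\times T_pM$ be the set of pairs for which $\gamma_{g,v}$ is defined on $[0,1]$, so that $\exp^g_p(v)=\gamma_{g,v}(1)$ for $(g,v)\in\mathcal D$.

Since $k\ge2$, the Christoffel symbols of $g$ are of class $C^1$, and they depend continuously on $g$ in the topology of $C^1$-convergence on compact sets. The theorems on the dependence of solutions of an ODE on initial data and parameters \cite[Chapter~V]{Har} therefore give:
\begin{itemize}
\item[(E1)] $\mathcal D$ is open, each $\exp_p^g$ is of class $C^1$, and $\exp_p^g(v)$, $\dot\gamma_{g,v}(1)$ and $\dd\exp_p^g(v)$ are continuous functions of $(g,v)\in\mathcal D$.
\end{itemize}
The Jacobi equation is the linearized geodesic equation, so $\dd\exp_p^g(v)z=J(1)$, where $J$ is the Jacobi field with $J(0)=0$ and $\D J(0)=z$. Hence:
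\begin{itemize}
\item[(E2)] $\gamma_{g,v}|_{[0,1]}$ is degenerate if and only if $\dd\exp_p^g(v)$ is singular. In particular, $g$ is good if and only if $q$ is a regular value of $\exp_p^g$.
\end{itemize}

\section{Genericity of metrics with nonconjugate endpoints}\label{sec:main}

The following statement contains \cite[Proposition~4.3]{BJP} and its $C^\infty$ version \cite[Section~5]{BJP}.

\begin{teo}\label{thm:main}
Let $2\le k\le\infty$, let $\mathcal E$ be a Whitney type space of tensors on $M$, and let $\mathcal A$ be an open subset of $\mathcal E$ consisting of metrics. Given distinct points $p,q\in M$, the metrics $g\in\mathcal A$ for which every geodesic from $p$ to $q$ is nondegenerate form a dense $G_\delta$ in $\mathcal A$.
\end{teo}

\begin{proof}
\emph{The good metrics form a $G_\delta$.} By (E2), their complement in $\mathcal A$ is the projection of
\begin{equation}\label{eq:Z}
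\mathcal Z=\big\{(g,v)\in\mathcal D:\ \exp_p^g(v)=q\ \text{ and }\ \dd\exp_p^g(v)\text{ is singular}\big\}.
\end{equation}
By (E1), $\mathcal Z$ is relatively closed in the open set $\mathcal D$. By Lemma~\ref{lem:proj}, its projection is a countable union of closed sets.

\emph{The good metrics are dense.} Fix $g\in\mathcal A$. Use a chart to identify a neighborhood $U$ of $q$, not containing $p$, with $\R^n$, so that $q=0$. Choose a smooth function $\chi$ with compact support $K\subset U$ and $\chi(0)=1$. For small $a\in\R^n$ the map $x\mapsto\chi(x)a$ is a contraction. Therefore
\[\phi_a(x)=x+\chi(x)\,a\]
is a diffeomorphism of $U$, which we extend by the identity to $M$. Set $g_a=\phi_a^*g$.

The tensor $g_a-g$ is supported in $K$. On $U$, the matrix
\[g_a(x)=\dd\phi_a(x)^{\mathsf T}\,g\big(\phi_a(x)\big)\,\dd\phi_a(x)\]
is a $C^k$ function of $(a,x)$, so $g_a-g\to0$ in the $C^k$-topology as $a\to0$. By Lemma~\ref{lem:graph}, $g_a\to g$ in $\mathcal E$. In particular, $g_a\in\mathcal A$ for small $a$.

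The map $\phi_a:(M,g_a)\to(M,g)$ is an isometry, and it is the identity near $p$. Hence the two exponential maps at $p$ have the same domain, and
\[\phi_a\circ\exp_p^{g_a}=\exp_p^g.\]
Since $\phi_a(q)=a$, the point $q$ is a regular value of $\exp_p^{g_a}$ if and only if $a$ is a regular value of $\exp_p^g$. By Sard's theorem this holds for almost every small $a$. Thus $g$ is a limit of good metrics.
\end{proof}

\section{Restricted classes of metrics}\label{sec:restricted}

The metrics $g_a$ need not be conformal to $g$, nor split when $g$ is. To stay in such a class we use instead the perturbations $g+fb$, where $b$ is a fixed tensor and $f\in C^\infty_c(M)$.

\subsection{Perturbations by multiples of a fixed tensor}

In the next two lemmas, $g$ is a metric and $\gamma:[0,1]\to M$ is a $g$-geodesic from $p$ to $q$ such that
\begin{equation}\label{eq:b}
b\big(\dot\gamma(1),\dot\gamma(1)\big)\ne0.
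\end{equation}
As in \cite{BJP}, we test with perturbations that vanish along $\gamma$. The first lemma is a local variant of the parity argument in the proof of \cite[Proposition~4.3]{BJP}. It compares the two sides of $q$: every passage of $\gamma$ through $q$ covers both sides, except the last. No distinction between periodic and non periodic geodesics is needed.

\begin{lem}\label{lem:corner}
Let $J$ be a $C^1$ vector field along $\gamma$ with $J(1)=0$. Assume that
\begin{equation}\label{eq:test}
\int_0^1\dd f(J)\,b(\dot\gamma,\dot\gamma)\,\dd t=0
\end{equation}
for every $f\in C^1_c(M)$ with $f\circ\gamma=0$. Then $\D J(1)$ is a multiple of $\dot\gamma(1)$.
\end{lem}

\begin{proof}
Let $w=\dot\gamma(1)$, and let $\sigma$ be the geodesic with $\sigma(0)=q$ and $\dot\sigma(0)=w$. The immersion $\gamma$ meets $q$ finitely many times, and not at $t=0$. Let $0<t_1<\dots<t_m=1$ be those times at which its velocity is a multiple $\lambda_iw$ of $w$; note that $\lambda_i\ne0$ and $\lambda_m=1$. Choose $\delta>0$ so small that $\sigma$ embeds $[-\delta,\delta]$ and the intervals $I_i=\{t_i+s/\lambda_i:|s|<\delta\}$ are disjoint and do not contain $0$. On $I_i\cap[0,1]$ we have $\gamma(t_i+s/\lambda_i)=\sigma(s)$.

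The compact set $L=\gamma\big([0,1]\setminus\bigcup_iI_i\big)$ does not contain $\sigma(s)$ for small $s\ne0$. Otherwise $\sigma(s_j)=\gamma(\tau_j)$, with $0\ne s_j\to0$ and $\tau_j\to\tau$ in $[0,1]\setminus\bigcup_iI_i$. Then $\gamma(\tau)=q$. In a chart centered at $q$, the lines joining $q$ to these points converge both to $\R w$ and to $\R\dot\gamma(\tau)$. So $\tau$ is one of the $t_i$, a contradiction.

Let $\theta\in T_q^*M$ satisfy $\theta(w)=0$. Since $\sigma|_{[-\delta,\delta]}$ is an embedded $C^2$ arc, there is a $C^2$ function $u$ on $M$ that vanishes on it and has $\dd u_q=\theta$. Define $C^1$ functions
\[S(s)=\sum_{i<m}|\lambda_i|\,\dd u\big(J(t_i+s/\lambda_i)\big)\quad(|s|<\delta),\qquad T(s)=\dd u\big(J(1+s)\big)\quad(-\delta<s\le0).\]
For $\chi\in C_c^\infty(M\setminus L)$, the function $f=\chi u$ vanishes along $\gamma$, and \eqref{eq:test} reads
\[\int_{-\delta}^0\chi(\sigma)\,b(\dot\sigma,\dot\sigma)\,(S+T)\,\dd s+\int_0^\delta\chi(\sigma)\,b(\dot\sigma,\dot\sigma)\,S\,\dd s=0.\]
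We may take for $\chi$ a bump function concentrated near $\sigma(s)$, for any small $s\ne0$. By \eqref{eq:b}, it follows that $S(s)=0$ for small $s>0$ and $S(s)+T(s)=0$ for small $s<0$. The first identity gives $S'(0)=0$, and then the second gives $T'(0)=0$. Since $J(1)=0$, we have $T'(0)=\theta\big(\D J(1)\big)$. Thus $\D J(1)$ is annihilated by every covector that annihilates $w$.
\end{proof}

\begin{lem}\label{lem:onto}
Let $v=\dot\gamma(0)$. The linear map
\[C_c^\infty(M)\times T_pM\ni(f,z)\longmapsto\frac{\dd}{\dd\varepsilon}\Big|_{\varepsilon=0}\exp_p^{g+\varepsilon fb}(v+\varepsilon z)\in T_qM\]
is surjective.
\end{lem}

\begin{proof}
Let $\nabla$ be the Levi--Civita connection of $g$, let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and put $h=fb$. The image of $(f,z)$ is $V(1)$, where $V$ is the variation field of the geodesics $\gamma_{g+\varepsilon h,\,v+\varepsilon z}$. We have $V(0)=0$ and $\D V(0)=z$. Differentiating the geodesic equation and Koszul's formula with respect to $\varepsilon$ gives
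\[\D^2V-R(\dot\gamma,V)\dot\gamma=-P_f,\qquad\text{where}\quad g(P_f,Y)=(\nabla_{\dot\gamma}h)(\dot\gamma,Y)-\tfrac12(\nabla_Yh)(\dot\gamma,\dot\gamma).\]

Suppose that $\xi\in T_qM$ is $g$-orthogonal to the image. Let $J$ be the Jacobi field with $J(1)=0$ and $\D J(1)=\xi$. The derivative of $g(V,\D J)-g(\D V,J)$ is $g(P_f,J)$. Integrating, and using $g(V(1),\xi)=0$, we get
\[g\big(z,J(0)\big)=\int_0^1g(P_f,J)\,\dd t\qquad\text{for all }f\text{ and }z.\]
Taking $f=0$ shows that $J(0)=0$. So the integral vanishes for all $f\in C_c^\infty(M)$, and by $C^1$-approximation for all $f\in C_c^1(M)$. When $f\circ\gamma=0$, the integrand is $-\frac12\dd f(J)\,b(\dot\gamma,\dot\gamma)$. Lemma~\ref{lem:corner} now gives $\xi=c\,\dot\gamma(1)$ for some $c\in\R$, whence $J(t)=c\,(t-1)\dot\gamma(t)$. Since $J(0)=0$, we conclude that $c=0$ and $\xi=0$.
\end{proof}

The remaining step is the usual finite dimensional parametric transversality argument, compare \cite[Chapter~3]{Hir}.

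\begin{prop}\label{prop:b}
Let $\mathcal E$ be a space of tensors that contains $fb$ for all $f\in C_c^\infty(M)$, and let $\mathcal A\subset\mathcal E$ be an open set of metrics. The set of $g\in\mathcal A$ for which every geodesic from $p$ to $q$ satisfying \eqref{eq:b} is nondegenerate is generic in $\mathcal A$.
\end{prop}

\begin{proof}
Let $Z$ be the set of pairs in \eqref{eq:Z} whose geodesic satisfies \eqref{eq:b}. By (E1), it is the intersection of a closed set and an open set. Write $Z=\bigcup_jZ_j$ as in Lemma~\ref{lem:proj}. We must show that each closed set $\Pi(Z_j)$ has empty interior.

Fix $g\in\Pi(Z_j)$, and let $C$ be the compact set $\{v:(g,v)\in Z_j\}$. For a finite dimensional space $\Lambda$ of tensors of the form $fb$, the map
\[E(h,v)=\exp_p^{g+h}(v)\]
is of class $C^1$ on an open subset of $\Lambda\times T_pM$. Let $W$ be the open set where it is a submersion. By Lemma~\ref{lem:onto}, for each $v\in C$ we can choose $\Lambda$ so that $(0,v)\in W$. This persists when $v$ is moved slightly or $\Lambda$ is enlarged. By compactness, there is a single $\Lambda\ne\{0\}$ with $\{0\}\times C\subset W$. Since $Z_j$ is closed and $|v|\le j$ on it, for all small $h\in\Lambda$ we have
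\begin{equation}\label{eq:W}
(g+h,v)\in Z_j\quad\Longrightarrow\quad(h,v)\in W.
\end{equation}

The set $N=W\cap E^{-1}(q)$ is a $C^1$ manifold of dimension $\dim\Lambda$, with tangent spaces $\ker\dd E$. So the critical points of the projection $N\to\Lambda$ are the $(h,v)\in N$ for which $\dd\exp_p^{g+h}(v)$ is singular. By Sard's theorem, this projection has arbitrarily small regular values $h$. For these, \eqref{eq:W} shows that $g+h\notin\Pi(Z_j)$.
\end{proof}

\subsection{Conformal, split and globally hyperbolic metrics}

We now recover Propositions~4.4, 4.5 and~4.8 of \cite{BJP}, including their $C^\infty$ versions.

\begin{cor}\label{cor:conf}
Let $\bar g$ be a metric. Let $\mathcal F$ be a Fr\'echet space of $C^k$ functions that contains the compactly supported ones and in which convergence implies $C^k$-convergence on compact sets. Let $\mathcal A\subset\mathcal F$ be an open set of positive functions. For generic $\psi\in\mathcal A$, all nonlightlike geodesics of $\psi\bar g$ from $p$ to $q$ are nondegenerate.
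\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:b} with $\mathcal E=\mathcal F\cdot\bar g$ and $b=\bar g$. Condition \eqref{eq:b} says that $\gamma$ is not lightlike.
\end{proof}

A tensor on $M=M_1\times M_2$ is \emph{split} if the two factors are orthogonal with respect to it.

\begin{cor}\label{cor:split}
Let $\mathcal E$ be a space of split tensors on $M_1\times M_2$ that contains all compactly supported split tensors, for instance the closed subspace of split tensors in a Whitney type space. The good metrics are generic in every open set of metrics $\mathcal A\subset\mathcal E$.
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:b} with $b$ a product of Riemannian metrics on the two factors. Condition \eqref{eq:b} then holds for every geodesic from $p$ to $q$.
\end{proof}

The globally hyperbolic metrics of \cite[Proposition~4.8]{BJP} have the form $g^0(\alpha\,\cdot,\cdot)-\beta\,\dd s^2$ on $\Sigma\times\R$, where $g^0$ is a fixed Riemannian metric on $\Sigma$. The pair $(\alpha,\beta)$ ranges over certain open subsets of a Banach space. That space contains all compactly supported $C^2$ pairs, and its norm controls $C^2$-convergence on compact sets. So that result is a special case of Corollary~\ref{cor:split}, with $M_1=\Sigma$ and $M_2=\R$.

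\section{Final remarks}\label{sec:remarks}

The proof of Theorem~\ref{thm:main} uses the openness of $\mathcal A$ only to ensure that $g_a\in\mathcal A$. Hence the good metrics are a dense $G_\delta$, for the relative topology, in any set of metrics $\mathcal A\subset\mathcal E$ that is invariant under compactly supported diffeomorphisms. One may take all the metrics in $\mathcal E$ that are geodesically complete, or Einstein, or globally hyperbolic, or that admit a timelike Killing field. For $p\ne q$, the last example gives the genericity conjectured in \cite[Section~6]{BJP} for stationary metrics whose Killing field is allowed to vary.

The Killing field can also be kept fixed when it is $\partial_s$ on $M_0\times\R$ and $p$, $q$ lie on different integral lines. Let $\mathcal E$ be a space of $s$-independent tensors that contains all those supported over compact subsets of $M_0$. Choose $\chi$ as before, in a chart of $M_0$ that is centered at the projection of $q$ and omits that of $p$. The diffeomorphisms
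\[\phi_{(a,c)}(x,s)=\big(x+\chi(x)a,\ s+\chi(x)c\big)\]
preserve $\partial_s$, are the identity near $p$, and move $q$ to any nearby point. Lemma~\ref{lem:graph} holds, with the same proof, for $s$-independent tensors supported in $K\times\R$. So the proof of Theorem~\ref{thm:main} shows that good metrics are generic in every open set of metrics in $\mathcal E$.

Finally, the hypothesis $p\ne q$, also made in \cite{BJP}, is used in an essential way in both of our arguments. The case $p=q$ is treated in \cite{BG} by means of the bumpy metric theorem of \cite{BJP2}, and we do not reprove it. Nor do we reprove the abstract criterion \cite[Corollary~3.4]{BJP}, a version of White's theorem, which the arguments above make unnecessary for these results on geodesics.

\end{document}
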